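\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{titlesec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\titleformat{\section}[block]{\normalfont\Large\filcenter\bfseries}{\thesection.}{.33em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{.33em}{}[.]

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbG}{\mathbb G}
\newcommand{\Wb}{\overline W}
\newcommand{\fib}{\mathrm{fib}}

\begin{document}

\title{Deciding homotopy\\ by linear algebra in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
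Filakovsk\'y and Vok\v r\'inek gave algorithms that decide whether two maps $X\to Y$ into a simply connected space are homotopic and that compute the group $[\Sigma X,Y]^*$. We give a short proof of their theorem, including its relative, fibrewise and equivariant forms and the polynomial running time in fixed dimension. It uses neither Postnikov towers nor effective homology. We approximate $Y$ by a homogeneous space of a nilpotent simplicial group, after which a homotopy is a solution of a single linear system in a nilpotent group.
\end{abstract}

\section{Introduction}

Let $f,g\colon X\to Y$ be simplicial maps of finite simplicial sets. Can an algorithm tell whether their geometric realizations are homotopic? When $X$ is a circle, the question contains the word problem for $\pi_1Y$, which is unsolvable in general \cite{Novikov}. Filakovsk\'y and Vok\v r\'inek \cite{FV} showed that the answer is positive for simply connected $Y$. The purpose of this paper is to give a simpler proof of their results, which we now recall.

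\begin{mainthm}\label{t:A}
For pointed maps $f,g\colon X\to Y$ of finite simplicial sets with $Y$ simply connected, it is decidable whether $f$ and $g$ are pointed homotopic. For fixed $\dim X$, it is decidable in polynomial time.
\end{mainthm}

Brown \cite{Brown} computed the homotopy groups of a simply connected finite complex, and \v Cadek et al.\ \cite{cmk} computed $[X,Y]$ in the stable range. The second result of \cite{FV} extends Brown's theorem from spheres to all suspensions.

\begin{mainthm}\label{t:B}
For finite pointed simplicial sets $X$ and $Y$ with $Y$ simply connected, the group $[\Sigma X,Y]^*$ is computable. For fixed $\dim X$, it is computable in polynomial time.
\end{mainthm}

As in \cite{FV}, to compute a group means to produce it as a \emph{fully effective polycyclic group} (Definition~\ref{d:poly}). This yields a finite presentation and a solution of the word problem.

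\subsection*{Fibrewise version}
Both theorems are the case $A=B=*$ of a statement about commutative squares
\begin{equation}\label{e:square}
\vcenter{\xymatrix{
A \ar[r]^-\alpha \ar[d]_-\iota & Y \ar[d]^-\varphi \\
X \ar[r]_-\beta & B.
}}
\end{equation}
A \emph{diagonal} is a map $f\colon X\to Y$ with $f\iota=\alpha$ and $\varphi f=\beta$. If $\iota$ is injective and $\varphi$ is a Kan fibration, $[X,Y]^A_B$ denotes the set of diagonals modulo homotopy relative to $A$ and fibrewise over $B$. In general it is defined by first replacing $X$ with the mapping cylinder of $\iota$, and $\varphi$ with a weakly equivalent fibration $Y^\fib\to B$. The fibrewise suspension $\Sigma_BX$ is the double mapping cylinder of $B\leftarrow X\to B$.

\begin{mainthm}\label{t:C}
There are algorithms that take a square \eqref{e:square} of finite simplicial sets, with $Y$ and $B$ simply connected, and perform the following tasks.
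\begin{enumerate}
\item[\textbf{\upshape C.1.}] For two diagonals $f$ and $g$, decide whether $[f]=[g]$ in $[X,Y]^A_B$.
\item[\textbf{\upshape C.2.}] For a section $o$ of $\varphi$, compute the group $[\Sigma_BX,Y]^{\Sigma_BA}_B$, where $\Sigma_BA$ maps to $Y$ through $o$.
\end{enumerate}
For fixed $\dim A$ and $\dim X$, both run in polynomial time.
\end{mainthm}

It is remarked in \cite{FV} that the theorem persists when a fixed finite group acts freely on all the spaces and everything is equivariant. We prove this in Section~\ref{s:free}.

\subsection*{Earlier work and the present proof}
The proof in \cite{FV}, the only one known to us, climbs the Moore--Postnikov tower of $\varphi$. The stages are infinite simplicial sets, and their construction rests on polynomial-time effective homology \cite{KMS,polypost,aslep}. One then needs algorithms for lifting and concatenating homotopies, exact sequences of homotopy classes, and a joint induction that produces nullhomotopies and polycyclic structures. None of this is used here.

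Instead, we replace $Y$ by a coset space $E/N$, where $E$ is a simplicial group that is finitely generated and nilpotent in each dimension. Every homotopy starting at $g$ then has the form $h\cdot g$ for a map $h\colon I\times X\to E$. Such maps can be multiplied pointwise, so they form a nilpotent group. The requirement that $h\cdot g$ end at $f$ is a linear system in this group, and integer linear algebra solves it along a central series.

Besides basic simplicial homotopy theory \cite{May}, we quote four classical results: Kan's loop group \cite{Kan}, Curtis's connectivity theorem \cite{Curtis}, the Magnus embedding \cite{MKS}, and the polynomial-time Smith normal form \cite{KB}. The only deep one is Curtis's theorem, a connectivity estimate which makes no reference to algorithms or to spaces of maps.

The idea of approximating a space by nilpotent quotients of its loop group is due to Curtis. The group structure on the universal bundle is taken from Roberts \cite{Roberts}, and its action is the classical equivalence of twisting functions. Lemma~\ref{l:kernel} and the homogeneous case of Proposition~\ref{p:linear} follow Myasnikov, Nikolaev and Ushakov \cite[Section~5]{MNU}, and Proposition~\ref{p:quotient} is the usual sifting procedure \cite{Sims}. We include their proofs. Our contribution is the reduction of Theorem~\ref{t:C} to these statements. The degree of the resulting polynomial is very large, and we claim no practical advantage.

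\subsection*{Notation}
We write $I=\Delta^1$. A map defined on $X$ is also regarded as a map on $I\times X$, through the projection. The restriction of a map $h$ on $I\times X$ to $1\times X$ is $h|_1$. Groups are written multiplicatively, and $F=\gamma_1F\geq\gamma_2F\geq\cdots$ is the lower central series.

After passing to the mapping cylinder, we assume that $\iota$ is an inclusion. Throughout,
\[m=\dim X+2,\qquad c=2^m.\]
A \emph{standard group} is a finite direct product of groups $F/\gamma_{c+1}F$, each $F$ free on a given finite basis. A homomorphism of standard groups is specified by the images of the basis elements.

\section{Homogeneous models}\label{s:model}

\subsection*{Homogeneous spaces}
A nonempty simplicial set with an action of a simplicial group $E$ is \emph{homogeneous} if the action is transitive in every dimension. The choice of a vertex identifies it with the set $E/N$ of cosets $eN$ of a simplicial subgroup. The projection $E\to E/N$ is a Kan fibration \cite[\S18]{May}.

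\begin{lem}\label{l:fibration}
An equivariant map of homogeneous spaces is a Kan fibration.
\end{lem}

\begin{proof}
The map has the form $E/N\to E/N'$. Given a horn in $E/N$ and a filler of its image, lift the horn to $E$; this is possible because the inclusion of a vertex into a horn is anodyne. Fill the lifted horn using the fibration $E\to E/N'$, and project to $E/N$.
\end{proof}

\subsection*{Classifying spaces and loop groups}
For a simplicial group $N$, let $WN$ be the simplicial group whose $n$-simplices are the tuples $w=(w_0,\ldots,w_n)$ with $w_j\in N_{n-j}$. They are multiplied componentwise, and
\[d_iw=(d_iw_0,\ldots,d_1w_{i-1},w_{i+1},\ldots,w_n),\qquad s_iw=(s_iw_0,\ldots,s_0w_i,w_i,\ldots,w_n).\]
This group is contractible and contains $N$ as the subgroup of tuples $(\nu,d_0\nu,\ldots,d_0^n\nu)$ \cite{Roberts}. The coordinates $z_j=w_{j+1}(d_0w_j)^{-1}$, $0\leq j<n$, identify $WN/N$ with the classifying space $\Wb N$ of \cite[\S21]{May}. A representative of the coset $z$ is given by $w_0=1$ and $w_{j+1}=z_j\,d_0w_j$. The action of $WN$ on $\Wb N$ is
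\begin{equation}\label{e:action}
(w\cdot z)_j=w_{j+1}\,z_j\,(d_0w_j)^{-1}.
\end{equation}

Let $K$ be a simplicial set with one vertex. In dimension $n$, its loop group $\bbG K$ is generated by symbols $[x]$, $x\in K_{n+1}$, subject only to $[s_0y]=1$. The operators are
\[d_0[x]=[d_0x]^{-1}[d_1x],\qquad d_i[x]=[d_{i+1}x]\quad(i>0),\qquad s_i[x]=[s_{i+1}x].\]
It is a \emph{free} simplicial group: it is free in each dimension, with bases closed under degeneracies.

\begin{thm}[Kan \cite{Kan}; see {\cite[\S\S26--27]{May}}]\label{t:Kan}
The map $\eta\colon K\to\Wb\bbG K$, $\eta(x)_j=[d_0^jx]$, is a weak equivalence. Every map $u\colon K\to\Wb N$ is the composite of $\eta$ with the map induced by a homomorphism $\bbG K\to N$, namely $[x]\mapsto u(x)_0$.
\end{thm}

\begin{thm}[Curtis \cite{Curtis}; see also {\cite[Introduction]{IRS}}]\label{t:Curtis}
If $F$ is a connected free simplicial group, then $\pi_i(\gamma_rF)=0$ for $i\leq\log_2r$.
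\end{thm}

\subsection*{The model of a map}

\begin{prop}\label{p:model}
There are simplicial groups $N\leq N'\leq E$, standard in each dimension, and a commutative square
\[\xymatrix{
Y \ar[r]^-\mu \ar[d]_-\varphi & Z=E/N \ar[d]^-\psi \\
B \ar[r] & Z'=E/N'
}\]
whose horizontal maps induce isomorphisms on $\pi_i$ for $i\leq m+1$. The groups, their operators and inclusions, and coset representatives for the values of $\mu$ are computable.
\end{prop}

\begin{proof}
Collapse a spanning tree in $Y$ to obtain $\bar Y$, and let $\eta_Y\colon Y\to\bar Y\to\Wb\bbG\bar Y$ be the resulting weak equivalence. Do the same for $B$.

The two trees need not be compatible, so we introduce a correction. A function $p$ from the vertices of $Y$ to $(\bbG\bar B)_0$ extends to a simplicial map $p\colon Y\to W\bbG\bar B$: let $p(y)_j$ be the degenerate simplex on the value of $p$ at the $j$-th vertex of $y$. By \eqref{e:action}, the map $p\cdot\eta_B\varphi$ sends an edge $y$ from $v$ to $v'$ to $p(v')[\varphi y]p(v)^{-1}$. Starting from a root, choose $p$ so that this element is trivial for each edge of the tree in $Y$. Then $p\cdot\eta_B\varphi$ factors through $\bar Y$, and Theorem~\ref{t:Kan} gives an explicit homomorphism $\varphi_*\colon\bbG\bar Y\to\bbG\bar B$ with
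\begin{equation}\label{e:gauge}
p\cdot\eta_B\varphi=\varphi_*\eta_Y.
\end{equation}

Pass to the quotients $N_Y=\bbG\bar Y/\gamma_{c+1}\bbG\bar Y$ and $N_B=\bbG\bar B/\gamma_{c+1}\bbG\bar B$, keeping the names of all maps. Both loop groups are connected, since $Y$ and $B$ are simply connected. By Theorem~\ref{t:Curtis}, the maps $\eta_Y\colon Y\to\Wb N_Y$ and $\eta_B\colon B\to\Wb N_B$ induce isomorphisms on $\pi_i$ for $i\leq m+1$. Put
\[E=WN_Y\times WN_B,\qquad N=\{(\nu,\varphi_*\nu)\mid\nu\in N_Y\},\qquad N'=WN_Y\times N_B.\]
Then $Z'=\Wb N_B$, and we take $\eta_B$ for the bottom map. Define
\[\mu(y)=\bigl(w,\;p(y)^{-1}\varphi_*w\bigr)N,\qquad\text{where }\eta_Y(y)=wN_Y.\]
This is independent of the choice of $w$, and is therefore simplicial. The square commutes by \eqref{e:gauge}. Finally, the projection $Z\to\Wb N_Y$ is a Kan fibration by Lemma~\ref{l:fibration}. Its fibre $WN_B$ is contractible, and its composite with $\mu$ is $\eta_Y$. So $\mu$ has the required connectivity.
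\end{proof}

When $B$ is a point, the model is simply $\eta_Y\colon Y\to WN_Y/N_Y$.

\begin{cor}\label{c:model}
For every pair $(X',A')$ in a square \eqref{e:square} with $\dim X'<m$, the map $\mu$ induces a bijection $[X',Y]^{A'}_B\cong[X',Z]^{A'}_{Z'}$.
\end{cor}

\begin{proof}
Take $Y\to Y^\fib$ anodyne. Since $\psi$ is a Kan fibration, $\mu$ extends to a map $Y^\fib\to B\times_{Z'}Z$ of fibrations over $B$. Their fibres are connected, and by the five lemma the map between the fibres is an isomorphism on $\pi_i$ for $i\leq m$. Hence our map has $(m-1)$-connected homotopy fibres. By obstruction theory it induces a bijection on $[X',-]^{A'}_B$ for $\dim X'<m$. Lastly, $[X',B\times_{Z'}Z]^{A'}_B=[X',Z]^{A'}_{Z'}$.
\end{proof}

\section{Homotopies in homogeneous spaces}\label{s:homotopies}

In this section, $N\leq N'\leq E$ are arbitrary simplicial groups and $\psi\colon Z\to Z'$ is the projection $E/N\to E/N'$. Fix a map $g\colon X\to Z$. Under pointwise multiplication, the set
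\[\Gamma(X,A)=\bigl\{h\colon I\times X\to E\bigm| h=1\text{ on }(0\times X)\cup(I\times A),\quad h\cdot\psi g=\psi g\bigr\}\]
is a group. The next lemma is the main point of the proof.

\begin{lem}\label{l:main}
The homotopies $I\times X\to Z$ that start at $g$, are relative to $A$, and are fibrewise over $Z'$, are exactly the maps $h\cdot g$ with $h\in\Gamma(X,A)$.
\end{lem}

\begin{proof}
Each $h\cdot g$ is clearly such a homotopy. For the converse, consider
\[E\times Z\longrightarrow Z\times Z,\qquad(e,z)\longmapsto(e\cdot z,z).\]
Let $E\times E$ act on the source by $(a,b)\cdot(e,z)=(aeb^{-1},b\cdot z)$ and on the target factorwise. Both spaces are homogeneous and the map is equivariant, so it is a Kan fibration.

Given a homotopy $\ell$ as in the statement, the map $(\ell,g)\colon I\times X\to Z\times Z$ has the lift $(1,g)$ on $(0\times X)\cup(I\times A)$. The inclusion of this subset is anodyne, so the lift extends to a lift $(h,g)$ on $I\times X$. Then $\ell=h\cdot g$, and $h\cdot\psi g=\psi\ell=\psi g$.
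\end{proof}

Now put $A'=(\partial I\times X)\cup(I\times A)$, and let
\[\Pi=[I\times X,Z]^{A'}_{Z'}\]
be the group of classes of homotopies from $g$ to itself. We adopt the convention that $[\ell][\ell']$ is the class of $\ell'$ followed by $\ell$.

\begin{prop}\label{p:loops}
Let $H=\{h\in\Gamma(X,A)\mid h|_1\cdot g=g\}$. The map $h\mapsto[h\cdot g]$ is an epimorphism $H\to\Pi$. Its kernel is generated by the subgroup $H'=\{h\in\Gamma(X,A)\mid h\cdot g=g\}$ and the image of the homomorphism $\Gamma(I\times X,A')\to H$, $k\mapsto k|_1$.
\end{prop}

\begin{proof}
Surjectivity is Lemma~\ref{l:main}. For $h,h'\in H$, consider the map
\[I\times I\times X\to Z,\qquad(s,t,x)\mapsto h(s,x)\,h'(t,x)\cdot g(x),\]
which is relative to $A$ and fibrewise. It restricts to $h'\cdot g$ on the edge $0\times I$, to $h\cdot g$ on the edge $I\times1$, and to $hh'\cdot g$ on the diagonal. The triangle with these edges shows that $[hh'\cdot g]=[h\cdot g][h'\cdot g]$.

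Apply Lemma~\ref{l:main} to the pair $(I\times X,A')$. It says that $[h\cdot g]$ is trivial if and only if $h\cdot g=k|_1\cdot g$ for some $k\in\Gamma(I\times X,A')$, that is, if and only if $h\in k|_1H'$ for some such $k$.
\end{proof}

\section{Nilpotent groups}\label{s:nilpotent}

\subsection*{Standard groups in a computer}
Let $F$ be free on $x_1,\ldots,x_r$. By Magnus's theorem \cite[Chapter~5]{MKS}, the assignment $x_i\mapsto1+\xi_i$ embeds $F/\gamma_{c+1}F$ in the units of the ring of noncommutative polynomials $\bbZ\langle\xi_1,\ldots,\xi_r\rangle$ truncated above degree $c$. We store an element of a standard group $S$ as a tuple of such polynomials, one for each factor. A homomorphism $a$ is evaluated factor by factor, by substituting $a(x_i)-1$ for $\xi_i$. Subgroups are given by finite lists of generators.

Let $S^k$ consist of those $s\in S$ for which $s-1$ has no terms of degree below $k$. Thus $S^1=S$ and $S^{c+1}=1$. Multiplying out shows that $S^k$ is a normal subgroup, central modulo $S^{k+1}$. It also shows that the degree $k$ part is a homomorphism $\lambda_k$ from $S^k$ to a free abelian group of finite rank, with kernel $S^{k+1}$.

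\begin{lem}\label{l:kernel}
Let $H=\langle h_1,\ldots,h_n\rangle\leq S$, and let $\chi\colon H\to\bbZ^r$ be a homomorphism with known values on the $h_i$. One can compute generators of $\ker\chi$. One can also decide whether a given vector lies in the image of $\chi$, and if so find a preimage.
\end{lem}

\begin{proof}
For $z\in\bbZ^n$ put $h^z=h_1^{z_1}\cdots h_n^{z_n}$. The map $z\mapsto h^z[H,H]$ is an epimorphism $\bbZ^n\to H/[H,H]$, and $\chi(h^z)=\sum z_i\chi(h_i)$. So finding a preimage amounts to solving integer linear equations. Moreover, $\ker\chi$ is generated by $[H,H]$ and the $h^z$, where $z$ runs over a basis of the solutions of $\sum z_i\chi(h_i)=0$. Finally, $\gamma_kH/\gamma_{k+1}H$ is generated by the left-normed commutators $[h_{i_1},\ldots,h_{i_k}]$, and $\gamma_{c+1}H=1$. Hence these commutators, for $2\leq k\leq c$, generate $[H,H]$.
\end{proof}

\subsection*{Linear systems}
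A \emph{linear system} is an equation
\[a(s)=v\,b(s)\,v'\]
for an unknown $s\in S$, where $a,b\colon S\to T$ are homomorphisms of standard groups and $v,v'\in T$. Products of standard groups are standard, so finitely many such equations in finitely many unknowns again form a linear system.

\begin{prop}\label{p:linear}
One can decide whether a linear system has a solution. If it does, the solutions form a coset $Hs$ of a subgroup of $S$, and one can compute $s$ and generators of $H$.
\end{prop}

\begin{proof}
After replacing $b$ by $vbv^{-1}$, the equation reads $\delta(s)=u$, where $\delta(s)=b(s)^{-1}a(s)$ and $u=vv'$. Let $H_k$ be the subgroup on which $a$ and $b$ agree modulo $T^k$. If $s_k$ is one solution modulo $T^k$, then the set of all such solutions is $H_ks_k$. We compute $H_k$ and $s_k$ for $k=1,\ldots,c+1$, starting from $H_1=S$ and $s_1=1$.

For $h\in H_k$, the element $\delta(h)\in T^k$ is central modulo $T^{k+1}$. So for every $s\in S$,
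\[\delta(hs)=b(s)^{-1}\delta(h)\,a(s)\equiv\delta(h)\,\delta(s)\pmod{T^{k+1}}.\]
It follows that $\chi=\lambda_k\delta$ is a homomorphism on $H_k$ with kernel $H_{k+1}$. It also follows that $hs_k$ is a solution modulo $T^{k+1}$ exactly when $\chi(h)=\lambda_k\bigl(u\,\delta(s_k)^{-1}\bigr)$. Lemma~\ref{l:kernel} now yields $H_{k+1}$, and it either yields $s_{k+1}$ or shows that the system has no solution.
\end{proof}

\subsection*{Quotients}
The following output format is that of \cite{FV}.

\begin{defn}\label{d:poly}
Suppose that the elements of a group are represented by finite data, not necessarily uniquely, and that the group operations are computable on representatives. The group is \emph{fully effective polycyclic} if we also have:
\begin{itemize}
\item representatives of generators $y_1,\ldots,y_r$ such that each $\langle y_1,\ldots,y_{i-1}\rangle$ is normal in $\langle y_1,\ldots,y_i\rangle$, together with the numbers $q_i\in\{0,2,3,\ldots\}$ for which the quotient is $\bbZ/q_i$;
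\item an algorithm that writes any represented element as $y_1^{z_1}\cdots y_r^{z_r}$, with $0\leq z_i<q_i$ if $q_i\neq0$.
\end{itemize}
\end{defn}

\begin{prop}\label{p:quotient}
Given subgroups $K\trianglelefteq H$ of a standard group $S$, one can make $H/K$ fully effective polycyclic, with the elements of $H$ as representatives.
\end{prop}

\begin{proof}
Applying Lemma~\ref{l:kernel} to $\lambda_1,\ldots,\lambda_c$ in turn gives generators of $H^k=H\cap S^k$ and $K^k=K\cap S^k$. The subgroups $H^kK/K$ form a normal series of $H/K$ with factors
\[H^kK/H^{k+1}K\cong H^k/H^{k+1}K^k\cong\lambda_k(H^k)/\lambda_k(K^k).\]
The Smith normal form splits this quotient of lattices into nontrivial cyclic summands of known orders. Lift their generators to $H^k$ by Lemma~\ref{l:kernel}, and call the lifts the generators of level $k$. The list $y_1,\ldots,y_r$ consists of the generators of levels $c,c-1,\ldots,1$, in this order.

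Given $h\in H^k$, integer linear algebra finds $\kappa\in K^k$ and an ordered product $y$ of powers of the generators of level $k$, with exponents in the required range, such that $\lambda_k(h)=\lambda_k(\kappa)+\lambda_k(y)$. Then $h'=\kappa^{-1}hy^{-1}$ lies in $H^{k+1}$, and $h\equiv h'y$ modulo $K$. Continue with $h'$. Starting from $k=1$, we obtain all the exponents in $c$ rounds.
\end{proof}

\section{The two algorithms}\label{s:algorithms}

\subsection*{Maps as solutions of linear systems}
Let $N\leq N'\leq E$ be as in Proposition~\ref{p:model}, and let $C$ be a finite simplicial set of dimension at most $m$. A \emph{condition} on a map $h\colon C\to E$ is a requirement that $h\cdot u=v$ on a simplicial subset $L\subseteq C$. Here $u,v\colon L\to E/D$ are given maps and $D$ is one of $1$, $N$, $N'$. The case $D=1$ includes the requirement that $h=1$ on $L$.

\begin{lem}\label{l:encode}
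One can decide whether some map $h\colon C\to E$ satisfies a given finite list of conditions, and if so find one. If $u=v$ in every condition, one can compute generators of the group of all such maps.
\end{lem}

\begin{proof}
Introduce an unknown $h(\sigma)\in E_n$ for each $n$-simplex $\sigma$ of $C$ with $n\leq m$, degenerate or not. Simplicial maps are the solutions of the equations $d_ih(\sigma)=h(d_i\sigma)$ and $s_ih(\sigma)=h(s_i\sigma)$ in these dimensions. For each condition and each such $\sigma$ in $L$, write $u(\sigma)=eD$ and $v(\sigma)=e'D$. The condition holds at $\sigma$ if and only if
\begin{equation}\label{e:condition}
h(\sigma)=e'\,\nu\,e^{-1}
\end{equation}
for some $\nu\in D_n$, which we take as a new unknown. These equations form a linear system. Solve it by Proposition~\ref{p:linear} and discard the unknowns $\nu$. If $u=v$ throughout, choose $e=e'$. The coset of solutions then contains $1$, so it is the computed subgroup.
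\end{proof}

Membership in $\Gamma(X,A)$ is given by two conditions with $u=v$.

\subsection*{Deciding the existence of a homotopy}

\begin{proof}[Proof of Theorem~\ref{t:C}.1]
By Corollary~\ref{c:model}, we have $[f]=[g]$ if and only if $\mu f$ and $\mu g$ are homotopic relative to $A$ and over $Z'$. Since $\psi$ is a Kan fibration, this means that there is a single simplicial homotopy from $\mu g$ to $\mu f$. By Lemma~\ref{l:main}, applied to $\mu g$, such a homotopy exists if and only if some $h\in\Gamma(X,A)$ satisfies $h\cdot\mu g=\mu f$ on $1\times X$. Lemma~\ref{l:encode} decides this.
\end{proof}

\subsection*{Maps out of suspensions}

\begin{proof}[Proof of Theorem~\ref{t:C}.2]
The space $\Sigma_BX$ is the pushout of $I\times X\supseteq A'\to\Sigma_BA$. So the required group is $[I\times X,Y]^{A'}_B$, with boundary values $o\beta$. The bijection of Corollary~\ref{c:model} is induced by a map and hence respects concatenation. It identifies this group with the group $\Pi$ of Section~\ref{s:homotopies}, for $g=\mu o\beta$.

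Lemma~\ref{l:encode}, with $C=I\times X$ and $C=I\times I\times X$, gives generators of the groups $H$, $H'$ and $\Gamma(I\times X,A')$ of Proposition~\ref{p:loops}. We thus have generators of $H$ and of the kernel $K$ of $H\to\Pi$. Both lie in the standard group $\prod_\sigma E_{\dim\sigma}$, where $\sigma$ runs over the simplices of $I\times X$ of dimension at most $m$. Proposition~\ref{p:quotient} computes $\Pi\cong H/K$.
\end{proof}

A representative $h$ stands for the simplicial homotopy $h\cdot g$. Conversely, the class of a given simplicial map $\ell\colon I\times X\to Y$ over $B$, equal to $o\beta$ on $A'$, is found by solving $h\cdot g=\mu\ell$ for $h\in\Gamma(X,A)$.

\section{Polynomiality}\label{s:poly}

Fix $\dim A$ and $\dim X$, so that $m$ and $c$ are bounded. Only simplices of dimension at most $m+1$ are used, and there are polynomially many of them. The formulas of Section~\ref{s:model} express all homomorphisms and coset representatives as words of polynomial length. A truncated polynomial in $r$ variables has at most $(r+1)^c$ coefficients, which we store in binary. Products, inverses and substitutions therefore take polynomial time.

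Long products of large powers also take polynomial time. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients, which is submultiplicative. For $h_i=1+u_i$ and any integer $z_i$ we have $h_i^{z_i}=\sum_{k\leq c}\binom{z_i}ku_i^k$, and $\bigl|\binom{z_i}k\bigr|\leq|z_i|^k$. Every product of more than $c$ of the $u_i$ vanishes, so
\[\bigl\|h_1^{z_1}\cdots h_n^{z_n}\bigr\|\leq\Bigl(1+\sum_i|z_i|\,\|u_i\|\Bigr)^c.\]
The same bound holds for the partial products, so all intermediate results have polynomial size.

It follows that the linear systems of Lemma~\ref{l:encode} are written down in polynomial time. Integer linear equations and the Smith normal form, with its transformation matrices, take polynomial time \cite{KB}. Lemma~\ref{l:kernel} uses these, at most $n$ products $h^z$, and at most $cn^c$ commutators, so it too takes polynomial time.

Propositions~\ref{p:linear} and~\ref{p:quotient}, including the algorithm for the exponents, consist of $c$ rounds, each polynomial in the size of the data it receives. A composite of boundedly many polynomials is a polynomial. This completes the proof of Theorem~\ref{t:C}.\qed

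\section{Free actions}\label{s:free}

\begin{thm}
Theorem~\ref{t:C} remains true when a fixed finite group $G$ acts freely on $A$, $X$, $Y$, $B$ and all maps and homotopies are equivariant.
\end{thm}

\begin{proof}
Equivariant maps over $B$ are the same as maps of orbit spaces over $B/G$. Passing to orbit spaces, we must therefore prove Theorem~\ref{t:C} when $Y$ and $B$ are connected, $\varphi$ is an isomorphism on $\pi_1$, and a universal covering of $B$ with deck group $G$ is given.

\emph{The model.} Define $p$ and $\varphi_*\colon\bbG\bar Y\to\bbG\bar B$ as before. Path lifting gives a homomorphism from $\bbG\bar B$ to the constant simplicial group $G$ that is an isomorphism on $\pi_0$. Composing with $\varphi_*$ gives one for $\bbG\bar Y$. The kernels $R_B$ and $R_Y$ are connected. They are also free, on the Schreier bases defined by transversals chosen in dimension $0$. Put $N_Y=\bbG\bar Y/\gamma_{c+1}R_Y$ and $N_B=\bbG\bar B/\gamma_{c+1}R_B$. By Theorem~\ref{t:Curtis}, $\eta_Y$ and $\eta_B$ have the same connectivity as before.

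For each vertex $v$ of $Y$, let $q(v)\in(\bbG\bar Y)_0$ be the transversal element with the same image in $G$ as $p(v)$, and extend $q$ to $Y$ as we did $p$. Replace $\eta_Y$ by $q^{-1}\cdot\eta_Y$ and $p$ by $(\varphi_*q)^{-1}p$. This preserves \eqref{e:gauge}, and it preserves the homotopy class of $\eta_Y$ because $WN_Y$ is contractible. The image of $p$ in $WG$ is now trivial, so the formula for $\mu$ makes sense for
\[E=WN_Y\times_{WG}WN_B,\qquad N'=WN_Y\times_{WG}N_B\]
and the same $N$. The fibre of $E/N\to\Wb N_Y$ is now the contractible group $W(R_B/\gamma_{c+1}R_B)$. With this change, the connectivity statement of Proposition~\ref{p:model} and Corollary~\ref{c:model} follow as before. Section~\ref{s:homotopies} applies to any simplicial group.

\emph{The equations.} Let $E^0$ be the kernel of $E\to WG$. The groups $E^0$, $N\cap E^0$ and $N'\cap E^0$ are standard in each dimension. Every $h\in\Gamma(X,A)$ takes values in $E^0$. Indeed, its image in $WG$ is determined by the values at vertices and fixes a map to $\Wb G$. By \eqref{e:action}, its values at the two ends of an edge are conjugate, and they are trivial on $0\times X$. The same holds for $\Gamma(I\times X,A')$. So we may take all unknowns $h(\sigma)$ in $E^0$.

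In each condition used in Section~\ref{s:algorithms}, either $u=v$, or $D=N$ and $u$, $v$ have the same image in $\Wb G$. Since $N$ maps onto $G$, we can always choose $e$ and $e'$ with the same image in $WG$. Then \eqref{e:condition} forces $\nu\in D\cap E^0$ and becomes
\[h(\sigma)=(e'\nu e'^{-1})(e'e^{-1}),\]
a linear equation over standard groups. Conjugation by $e'$, the constant $e'e^{-1}$, the simplicial operators and $\varphi_*$ are all computed by rewriting words of polynomial length in the Schreier bases, which takes polynomial time. The rest of Sections~\ref{s:algorithms} and~\ref{s:poly} applies unchanged.
\end{proof}

\end{document}
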